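\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm,fullpage}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title{Gr\"unbaum's orthogonal partition problem for centrally
  symmetric convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Gr\"unbaum asked whether, for each $t\in[0,1/4]$, every planar
  convex body of unit area can be cut by two orthogonal lines into
  pieces of areas $t,t,1/2-t,1/2-t$ in cyclic order. We prove that
  this is so for all centrally symmetric bodies. More generally, each
  partition of a disk by a diameter and another line can be reproduced
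  in every such body, with the same angle and the same proportions of
  areas. For an arbitrary convex body, we obtain the two pieces of
  area $t$ exactly and the other two up to an error
  $1/2-\alpha_{\max}\le1/18$, where $\alpha_{\max}$ is the largest
  halfspace depth. Unless the symmetric body is a disk, the orthogonal
  partition survives perturbations of the measure, and so it almost
  surely exists for all large uniform samples of even size.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

A \emph{$t$-partition} of a Borel probability measure $\mu$ on $\R^2$,
where $t\in[0,1/4]$, is a pair of orthogonal lines such that the four
quadrants, taken in cyclic order, have masses
\begin{displaymath}
  t,\quad t,\quad \frac12-t,\quad \frac12-t.
\end{displaymath}
Thus, the first line halves $\mu$, while the second one cuts off a
halfplane of mass $2t$, which is in turn halved by the first line. A
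$t$-partition of a convex body $K$ is that of the uniform distribution
on $K$. In this case, the second line is one of those which define the
convex floating body of $K$ at level $2t$. This floating body is an
upper level set of the \emph{halfspace depth}
\begin{displaymath}
  D(x)=\inf\{\mu(H)\colon H\ni x \text{ is a closed halfplane}\},
  \quad x\in\R^2,
\end{displaymath}
see \cite{nsw19}. The largest value of $D$ is denoted by
$\alpha_{\max}$. It equals $1/2$ if $K$ is centrally symmetric, and it
is at least $4/9$ for every planar convex body by the theorem of
Winternitz, which is also discussed in \cite{nsw19}.

Gr\"unbaum asked whether each convex body in the plane admits a
$t$-partition for every $t$, and the answer is conjectured to be
positive, see \cite{ajmr10} and \cite[Problem~1.1]{ms26}. The case
$t=0$ is trivial, and $t=1/4$ follows by turning two halving lines
through a right angle. An axis of symmetry yields a $t$-partition for
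all $t$ at once. Arocha, Jer\'onimo-Castro, Montejano and
Rold\'an-Pensado \cite{ajmr10} confirmed the conjecture for elongated
bodies, namely, if the diameter is at least $\sqrt{37}$ times the
minimal width. For centrally symmetric bodies they replaced
$\sqrt{37}$ by $3$. A related problem on the sphere is treated in
\cite{bd13}. B\'ar\'any conjectured that $t$-partitions need not exist
for general measures. Counterexamples and the role of symmetry are the
subject of the recent paper by Mart\'inez-Sandoval \cite{ms26}, where
the problem for convex bodies is listed as open.

We settle Gr\"unbaum's problem for all centrally symmetric convex
bodies, with no restriction on their shape or smoothness. As far as we
know, this case has remained open. Central symmetry does not make it
obvious, since a half-turn preserves orientation and does not
interchange the two small pieces. The right angle turns out to be
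inessential here, as any partition of a disk by a diameter and a
transversal line can be transferred to $K$.

For a body without symmetry we show that any interior point lies on
the first line of an orthogonal pair which produces two adjacent
pieces of mass $t$. Choosing the deepest point, we obtain the required
partition up to an error of at most $1/2-\alpha_{\max}$ in the two
large pieces. The exact statement is also proved for bodies which are
close to a symmetric body other than a disk, with $t$ kept away from
$0$ and $1/4$. We do not settle the conjecture for arbitrary convex
bodies.

The method has parallels in the work of Ilienko, Molchanov and Turin
\cite{imt23} on empirical depth trimmed regions. They compare two
measures by enclosing the quantile halfspaces of one between those of
the other, see Theorem~3.1 there. In their Lemma~5.2, one-sided bounds
for the depth come from using the halfspace which is optimal at one
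point as a competitor at another. We compare $K$ and the
disk of the same area. The mass of a quadrant is written as a supremum
over auxiliary rays, and the optimal ray for one body is used as a
competitor for the other. In a suitable direction, this places the two
small quadrants of $K$ on opposite sides of the value attained by the
disk. The direction is an extremum of a periodic function, as in the
familiar proof of the horizontal chord theorem for periodic functions,
cf.~\cite{levy34}.

The enclosing argument of \cite{imt23} then carries the result over to
random samples. According to \cite{ms26}, Maldonado and
Rold\'an-Pensado proved that the discrete analogue of a $t$-partition
exists for sets of even size if these sets are in convex position, or
if the small quadrants should contain one point each. We obtain it
for large uniform samples from any symmetric body which is not a disk.

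Section~\ref{sec:basic} introduces the notation and the representation
of masses as suprema. The comparison with the disk and its
consequences for Gr\"unbaum's problem are established in
Section~\ref{sec:comparison}. In Section~\ref{sec:strict}, we show that
the resulting inequalities are strict in some directions, unless $K$
is a disk. This is used in Section~\ref{sec:empirical} to handle
perturbed and empirical measures. Section~\ref{sec:examples} contains
examples, including the spherical and hyperbolic cases. The Appendix
shows that the transfer of oblique partitions fails without central
symmetry.

\section{Basic properties of corners}
\label{sec:basic}

Let $K$ be a convex body in $\R^2$ with the origin in its interior,
and let $\mu$ be the uniform distribution on $K$. The problem is scale
invariant, so we assume that $K$ has area $\pi$. Write
$e_\theta=(\cos\theta,\sin\theta)$, and let
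$r(\theta)=\max\{\rho\colon\rho e_\theta\in K\}$ be the radial
function of $K$, which is positive and continuous. By the choice of
the area, the mean of $r^2$ over a period is one. Hence,
\begin{equation}
  \label{eq:s}
  s(\theta)=\frac1{2\pi}\int_0^\theta\bigl(r^2(\sigma)-1\bigr)\dd\sigma
\end{equation}
is a continuously differentiable $2\pi$-periodic function.

Fix an angle $\phi\in(0,\pi)$, and put $\phi_+=\phi$,
$\phi_-=\pi-\phi$. For $\theta,h\in\R$, define two \emph{corners}
\begin{displaymath}
  C_\pm(\theta,h)=\{(h+a)e_\theta\pm be_{\theta+\phi}\colon a,b\ge0\}.
\end{displaymath}
They are adjacent pieces of the partition generated by the line
$\R e_\theta$ and the line through $he_\theta$ in direction
$e_{\theta+\phi}$. Their union is a halfplane bounded by the latter
line. Denote
\begin{displaymath}
  Q_\pm(\theta,h)=\mu\bigl(C_\pm(\theta,h)\bigr).
\end{displaymath}
These functions are jointly continuous and do not increase in $h$. If
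$K$ is the unit disk, they do not depend on $\theta$ and are denoted
by $q_\pm(h)$.

By the law of sines, for $h>0$ the corner $C_\pm(\theta,h)$ consists
of the points $\rho e_{\theta\pm\sigma}$ with $\sigma\in[0,\phi_\pm)$
and $\rho\ge h\ell_\pm(\sigma)$, where
\begin{displaymath}
  \ell_\pm(\sigma)=\frac{\sin\phi}{\sin(\phi_\pm-\sigma)}.
\end{displaymath}
Therefore,
\begin{equation}
  \label{eq:polar}
  Q_\pm(\theta,h)=\frac1{2\pi}\int_0^{\phi_\pm}
  \bigl(r^2(\theta\pm\sigma)-h^2\ell_\pm^2(\sigma)\bigr)_+\dd\sigma,
  \quad h\ge0,
\end{equation}
where $(\cdot)_+$ stands for the positive part. For
$\gamma\in[0,\phi_\pm)$, let
\begin{equation}
  \label{eq:G}
  G_\pm(\theta,h,\gamma)=\frac1{2\pi}\int_0^\gamma
  \bigl(r^2(\theta\pm\sigma)-h^2\ell_\pm^2(\sigma)\bigr)\dd\sigma.
\end{equation}
Up to the factor $1/\pi$, this is the area of a sector of $K$ minus
the area of a triangle. If $g_\pm(h,\gamma)$ denotes the same quantity
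for the unit disk, then \eqref{eq:s} yields
\begin{equation}
  \label{eq:Gs}
  G_\pm(\theta,h,\gamma)=g_\pm(h,\gamma)
  \pm\bigl(s(\theta\pm\gamma)-s(\theta)\bigr).
\end{equation}
Convexity of $K$ enters through the following representation.

\begin{lemma}
  \label{lem:sup}
  For all $\theta$ and $h\ge0$,
  \begin{displaymath}
    Q_\pm(\theta,h)\ge\sup_{0\le\gamma<\phi_\pm}G_\pm(\theta,h,\gamma),
  \end{displaymath}
  with equality if $h<r(\theta)$.
\end{lemma}
\begin{proof}
  The inequality is seen by comparing \eqref{eq:polar} with
  \eqref{eq:G}. If $h=0$, the integrand in \eqref{eq:G} is positive,
  and equality follows by letting $\gamma\uparrow\phi_\pm$.

  Let $0<h<r(\theta)$, so that $he_\theta$ is an interior point of
  $K$. As $\sigma$ runs through $[0,\phi_\pm)$, the point
  $h\ell_\pm(\sigma)e_{\theta\pm\sigma}$ runs along the ray issuing
  from $he_\theta$ in direction $\pm e_{\theta+\phi}$. By convexity,
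  this ray leaves the interior of $K$ at some $\sigma=\gamma$ and does
  not return. The integrand in \eqref{eq:G} is thus positive on
  $[0,\gamma)$ and non-positive afterwards, whence
  $Q_\pm(\theta,h)=G_\pm(\theta,h,\gamma)$.
\end{proof}

Now take $t_+,t_->0$ with $t_++t_-<1$. The sum
$Q_+(\theta,h)+Q_-(\theta,h)$ is the mass of a halfplane, so it
strictly decreases in $h$ as long as it belongs to $(0,1)$. Hence,
there is a unique \emph{level} $h(\theta)$ at which this sum equals
$t_++t_-$. Define the \emph{defect}
\begin{equation}
  \label{eq:F}
  F(\theta)=Q_+(\theta,h(\theta))-t_+=t_--Q_-(\theta,h(\theta)).
\end{equation}
The two corners have the prescribed masses exactly when the defect
vanishes. Its sign can be read off at any level which separates them.

\begin{lemma}
  \label{lem:sign}
  The functions $h(\theta)$ and $F(\theta)$ are jointly continuous in
  $(\theta,t_+,t_-)$. If, for some $h\in\R$,
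  \begin{equation}
    \label{eq:separate}
    Q_+(\theta,h)\le t_+\quad\text{and}\quad Q_-(\theta,h)\ge t_-,
  \end{equation}
  then $F(\theta)\le0$. If both inequalities in \eqref{eq:separate}
  are reversed, then $F(\theta)\ge0$.
\end{lemma}
\begin{proof}
  The levels are bounded, because the second line meets $K$. Their
  continuity follows from uniqueness and the continuity of $Q_\pm$,
  and it implies the continuity of $F$.

  Assume \eqref{eq:separate}. If $h(\theta)\ge h$, then
  $Q_+(\theta,h(\theta))\le t_+$. If $h(\theta)\le h$, then
  $Q_-(\theta,h(\theta))\ge t_-$. In either case \eqref{eq:F} gives
  $F(\theta)\le0$. The last claim is obtained by interchanging the two
  corners.
\end{proof}

\section{Comparison with the disk}
\label{sec:comparison}

Our main result states that the two corners of a disk can be found in
any convex body. No symmetry is assumed, and the origin may be placed
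at any interior point of $K$.

\begin{theorem}
  \label{th:main}
  For each $\phi\in(0,\pi)$ and $h_0\in[0,1)$, there exist
  $\theta,h\in\R$ such that
  \begin{displaymath}
    Q_+(\theta,h)=q_+(h_0)\quad\text{and}\quad Q_-(\theta,h)=q_-(h_0).
  \end{displaymath}
\end{theorem}

The proof relies on two directions which depend neither on $\phi$ nor
on $h_0$.

\begin{lemma}
  \label{lem:extremal}
  Let $s$ attain its maximum at $\theta_0$ and its minimum at
  $\theta_1$. Then, for all $h\in[0,1)$,
  \begin{displaymath}
    Q_+(\theta_0,h)\le q_+(h)\le Q_+(\theta_1,h),\qquad
    Q_-(\theta_1,h)\le q_-(h)\le Q_-(\theta_0,h).
  \end{displaymath}
\end{lemma}
\begin{proof}
  Since $s'(\theta_0)=0$, we have $r(\theta_0)=1>h$. Thus,
  Lemma~\ref{lem:sup} holds with equality both for $K$ in direction
  $\theta_0$ and for the unit disk. By \eqref{eq:Gs} and the
  maximality of $s(\theta_0)$,
  \begin{align*}
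    Q_+(\theta_0,h)
    &=\sup_\gamma\bigl(g_+(h,\gamma)+s(\theta_0+\gamma)-s(\theta_0)\bigr)
      \le\sup_\gamma g_+(h,\gamma)=q_+(h),\\
    Q_-(\theta_0,h)
    &=\sup_\gamma\bigl(g_-(h,\gamma)+s(\theta_0)-s(\theta_0-\gamma)\bigr)
      \ge\sup_\gamma g_-(h,\gamma)=q_-(h).
  \end{align*}
  At $\theta_1$ we also have $r(\theta_1)=1$, and both increments of
  $s$ have the opposite signs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
  Put $t_\pm=q_\pm(h_0)$. These numbers are positive, and their sum is
  at most $1/2$. By Lemma~\ref{lem:extremal}, the inequalities
  \eqref{eq:separate} hold for $\theta=\theta_0$ and $h=h_0$, and the
  reversed ones hold for $\theta=\theta_1$ and $h=h_0$.
  Lemma~\ref{lem:sign} yields $F(\theta_0)\le0\le F(\theta_1)$. Being
  continuous, $F$ vanishes at some $\theta$, and it remains to take
  $h=h(\theta)$.
\end{proof}

\begin{corollary}
  \label{cor:symmetric}
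  Let $K$ be a centrally symmetric convex body in $\R^2$.
  \begin{enumerate}
  \item[(i)] If a disk is divided by a diameter and a line which
    crosses it at an interior point, then $K$ can be divided by two
    lines so that the corresponding pieces have the same angles and
    the same fractions of the total area.
  \item[(ii)] For every $t\in[0,1/4]$, the body $K$ admits a
    $t$-partition.
  \end{enumerate}
\end{corollary}
\begin{proof}
  Place the origin at the centre of $K$. The partition of the disk in
  (i) corresponds to some $\phi\in(0,\pi)$ and $h_0\in[0,1)$.
  Theorem~\ref{th:main} matches two of the pieces. The line
  $\R e_\theta$ halves $K$, so the remaining pieces have masses
  $1/2-q_\pm(h_0)$, as they do in the disk.

  For $\phi=\pi/2$, we have $q_+=q_-$, and this function maps $[0,1)$
  onto $(0,1/4]$. This proves (ii) for $t>0$. For $t=0$, take a line
  through the centre and an orthogonal supporting line.
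\end{proof}

For general bodies, the only loss comes from the first line, which
need not halve the area.

\begin{corollary}
  \label{cor:general}
  For every convex body in $\R^2$ and $t\in(0,1/4]$, there are two
  orthogonal lines such that the quadrants have masses
  \begin{displaymath}
    t,\quad t,\quad\frac12-t+\delta,\quad\frac12-t-\delta
  \end{displaymath}
  in cyclic order, where $|\delta|\le1/2-\alpha_{\max}\le1/18$.
\end{corollary}
\begin{proof}
  Place the origin at a point of depth $\alpha_{\max}$. It is interior
  to $K$, since the depth vanishes elsewhere. Apply
  Theorem~\ref{th:main} with $\phi=\pi/2$ and $q_\pm(h_0)=t$. The two
  halfplanes bounded by $\R e_\theta$ have masses $1/2\pm\delta$, and
  both are at least $\alpha_{\max}\ge4/9$.
\end{proof}

\section{Strict inequalities}
\label{sec:strict}

In this section and the next one, $K$ is symmetric about the origin,
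$\phi=\pi/2$, and $t_+=t_-=t\in(0,1/4)$. Then
$\ell_\pm(\sigma)=1/\cos\sigma$, and all levels $h(\theta)$ are
positive because $2t<1/2$. The defect is now denoted by $F_t$. It
vanishes identically for the disk. No other symmetric body has a
defect of constant sign.

\begin{theorem}
  \label{th:strict}
  If $K$ is centrally symmetric and is not a disk, then, for each
  $t\in(0,1/4)$, the function $F_t$ takes both strictly positive and
  strictly negative values.
\end{theorem}

Lemma~\ref{lem:extremal} is not sufficient for this, see
Example~\ref{ex:rotation}. Instead of the disk, we compare a corner of
$K$ with another corner of the same body.

\begin{lemma}
  \label{lem:mirror}
  Let $h>0$ and $Q_+(\theta,h)>0$. Let $\gamma\in(0,\pi/2)$ be the
  largest angle such that $r(\theta+\gamma)=h/\cos\gamma$. Then
  \begin{equation}
    \label{eq:mirror}
    Q_-(\theta+\gamma,h)\ge Q_+(\theta,h).
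  \end{equation}
  If equality holds, then
  \begin{equation}
    \label{eq:equality}
    r(\theta)=r(\theta+\gamma)=\frac h{\cos\gamma},\qquad
    2\pi Q_+(\theta,h)=\int_\theta^{\theta+\gamma}r^2(\sigma)\dd\sigma
    -h^2\tan\gamma.
  \end{equation}
\end{lemma}
\begin{proof}
  The line $\{x\colon\langle x,e_\theta\rangle=h\}$ meets the interior
  of $K$ in an open segment. Hence, the integrand of $Q_+$ in
  \eqref{eq:polar} is positive precisely on an interval with
  end-points $\gamma_0$ and $\gamma$, where $0\le\gamma_0<\gamma$.
  Denote by $I$ the integral of $r^2$ over
  $[\theta+\gamma_0,\theta+\gamma]$. Then
  \begin{displaymath}
    2\pi Q_+(\theta,h)=I-h^2(\tan\gamma-\tan\gamma_0),
  \end{displaymath}
  while Lemma~\ref{lem:sup} gives
  \begin{displaymath}
    2\pi Q_-(\theta+\gamma,h)
    \ge2\pi G_-(\theta+\gamma,h,\gamma-\gamma_0)
    =I-h^2\tan(\gamma-\gamma_0).
  \end{displaymath}
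  Since $\tan\gamma-\tan\gamma_0\ge\tan(\gamma-\gamma_0)$, with strict
  inequality for $\gamma_0>0$, we arrive at \eqref{eq:mirror}.

  In case of equality, $\gamma_0=0$, which yields the second formula
  in \eqref{eq:equality}. Moreover, $G_-(\theta+\gamma,h,\cdot)$ then
  attains its upper bound $Q_-(\theta+\gamma,h)$ at the interior point
  $\gamma$. Its derivative vanishes there, that is,
  $r(\theta)=h/\cos\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:strict}]
  Reflecting $K$ in a line interchanges the corners. It thus suffices
  to show that $K$ is a disk if $F_t\ge0$ everywhere. Under this
  assumption,
  \begin{equation}
    \label{eq:assume}
    Q_+(\theta,h(\theta))\ge t\ge Q_-(\theta,h(\theta)),
    \quad\theta\in\R.
  \end{equation}
  Let $\gamma(\theta)$ be the angle from Lemma~\ref{lem:mirror} for
  $h=h(\theta)$, and put $T\theta=\theta+\gamma(\theta)$.

  The cap of mass $2t$ with normal $e_\theta$ is bounded by an arc of
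  $\partial K$, and $T\theta$ is the polar angle of the
  counterclockwise end of this arc. The chord of the cap meets the
  interior of $K$, so its end-points are continuous in $\theta$. Two
  different caps with the same counterclockwise end are strictly
  nested, and so cannot both have mass $2t$. Hence, $T$ induces a
  continuous injective map of the circle. As
  $0<\gamma(\theta)<\pi/2$, the map $T$ is an increasing homeomorphism
  of $\R$ which commutes with the shift by $2\pi$. Such a map has a
  rotation number, meaning that
  \begin{displaymath}
    \beta=\lim_{|n|\to\infty}\frac{T^n\theta-\theta}n
  \end{displaymath}
  exists and does not depend on $\theta$, see
  \cite[Section~11.1]{kh95}.

  By \eqref{eq:mirror} and \eqref{eq:assume},
  \begin{equation}
    \label{eq:chain}
    Q_-(T\theta,h(\theta))\ge Q_+(\theta,h(\theta))\ge t
    \ge Q_-(T\theta,h(T\theta)).
  \end{equation}
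  In view of \eqref{eq:polar}, $Q_-$ strictly decreases in $h>0$ as
  long as it is positive. Therefore,
  \begin{equation}
    \label{eq:monotone}
    h(T\theta)\ge h(\theta),\quad\theta\in\R.
  \end{equation}
  If $h(T\theta)=h(\theta)$, then all terms in \eqref{eq:chain} are
  equal, and \eqref{eq:equality} holds with $Q_+(\theta,h)=t$.

  Suppose that the level takes a constant value $c$ along a forward or
  backward half-orbit of $T$. By the first formula in
  \eqref{eq:equality}, $r$ is constant along this half-orbit. The
  steps $\gamma$ are then also constant, and so they equal $\beta$.
  Average the second formula in \eqref{eq:equality} over $n$
  consecutive steps, and let $n\to\infty$. Since the mean of $r^2$ is
  one, we obtain
  \begin{equation}
    \label{eq:level}
    2\pi t=\beta-c^2\tan\beta,\qquad
    r=\frac c{\cos\beta}\quad\text{on the half-orbit}.
  \end{equation}

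  By \eqref{eq:monotone}, the level is constant along the forward
  half-orbit of a point where it is largest. It is also constant along
  the backward half-orbit of a point where it is smallest. The first
  equation in \eqref{eq:level} has only one positive solution $c$, so
  the largest and the smallest levels coincide. Then \eqref{eq:level}
  applies to every orbit, and $r$ is constant.
\end{proof}

\section{Perturbed and empirical measures}
\label{sec:empirical}

For a probability measure $\nu$ on $\R^2$, put
\begin{displaymath}
  \Delta(\nu)=\sup\bigl|\nu(H_1\cap H_2)-\mu(H_1\cap H_2)\bigr|,
\end{displaymath}
where the supremum is taken over all pairs of closed halfplanes, which
are allowed to coincide.

\begin{theorem}
  \label{th:stable}
  Let $K$ be a centrally symmetric convex body which is not a disk,
  and let $0<a\le b<1/4$.
  \begin{enumerate}
  \item[(i)] There is an $\eta>0$ such that every absolutely
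    continuous probability measure $\nu$ with $\Delta(\nu)<\eta$
    admits a $t$-partition for all $t\in[a,b]$. In particular, this
    holds for all convex bodies which are sufficiently close to $K$ in
    the Hausdorff metric.
  \item[(ii)] Let $X_1,X_2,\dots$ be independent and uniformly
    distributed in $K$. Almost surely, for all sufficiently large even
    $n$ and all integers $k\in[an,bn]$, there are two orthogonal lines
    whose open quadrants contain exactly $k,k,n/2-k,n/2-k$ of the
    points $X_1,\dots,X_n$, in cyclic order.
  \end{enumerate}
\end{theorem}

Both parts rest on the following version of the enclosing argument
from \cite{imt23}.

\begin{lemma}
  \label{lem:sandwich}
  Let $H_1$ and $H_2$ be closed halfplanes with inner normals
  $e_{\theta+\pi/2}$ and $e_\theta$, respectively. If $\nu(H_1)=1/2$
  and $\nu(H_2)=2t$, then
  \begin{displaymath}
    \bigl|\nu(H_1\cap H_2)-t-F_t(\theta)\bigr|\le3\Delta(\nu).
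  \end{displaymath}
\end{lemma}
\begin{proof}
  Let $H'_i$ be the translate of $H_i$ with $\mu(H'_i)=\nu(H_i)$, so
  that $\mu(H'_1\cap H'_2)=t+F_t(\theta)$. One of the halfplanes $H_i$
  and $H'_i$ contains the other. Hence,
  \begin{displaymath}
    \mu(H_i\triangle H'_i)=|\mu(H_i)-\nu(H_i)|\le\Delta(\nu),
    \quad i=1,2.
  \end{displaymath}
  Thus, $\mu(H_1\cap H_2)$ differs from $t+F_t(\theta)$ by at most
  $2\Delta(\nu)$, and from $\nu(H_1\cap H_2)$ by at most
  $\Delta(\nu)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:stable}]
  By Theorem~\ref{th:strict} and the joint continuity in
  Lemma~\ref{lem:sign},
  \begin{displaymath}
    \eta=\frac13\min_{t\in[a,b]}
    \min\Bigl\{\max_\theta F_t(\theta),\,-\min_\theta F_t(\theta)\Bigr\}>0.
  \end{displaymath}
  Let $\Delta(\nu)<\eta$ and $t\in[a,b]$. By Lemma~\ref{lem:sandwich},
  there are two non-empty open sets of directions such that
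  $\nu(H_1\cap H_2)>t$ on the first one and $\nu(H_1\cap H_2)<t$ on
  the second one, whenever $H_1$ and $H_2$ are as in that lemma.

  In (i), such halfplanes exist for every $\theta$. They need not be
  unique, but different choices differ by $\nu$-null sets, so that
  $\nu(H_1\cap H_2)$ is a function of $\theta$. The boundaries of all
  these halfplanes stay at a bounded distance from the origin. By
  absolute continuity, any limit of admissible pairs is admissible,
  and the masses of their intersections converge. The function is
  therefore continuous and takes the value $t$. Convergence of convex
  bodies in the Hausdorff metric implies convergence of their uniform
  distributions in total variation, which gives the last claim of (i).

  In (ii), let $\nu$ be the empirical measure of $X_1,\dots,X_n$, and
  let $t=k/n$. Intersections of two halfplanes form a
  Vapnik--\v{C}ervonenkis class, so $\Delta(\nu)\to0$ almost surely,
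  see \cite[Sections~2.4 and~2.6]{vw96}. Assume that $n$ is so large
  that $\Delta(\nu)<\eta$.

  Order the sample by its projections on $e_{\theta+\pi/2}$ and,
  separately, on $e_\theta$. Apart from finitely many directions,
  there are no ties. Let $N(\theta)$ be the number of points which are
  among the largest $n/2$ in the first order and among the largest
  $2k$ in the second one. Then $N(\theta)=n\nu(H_1\cap H_2)$ for
  admissible halfplanes, so $N$ takes values both above and below $k$.
  Almost surely, the directions of the segments joining different
  pairs of sample points are distinct modulo $\pi/2$. Hence, when
  $\theta$ passes an exceptional direction, only two neighbouring
  points are interchanged, and only in one of the orders. This changes
  $N$ by at most one. Consequently, $N(\theta)=k$ for a direction
  without ties, and the two lines can be chosen to avoid the sample.
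\end{proof}

\section{Examples}
\label{sec:examples}

The first example explains why Section~\ref{sec:strict} needs a
separate argument. The second one extends the main result to other
geometries.

\begin{example}[Rotational symmetry]
  \label{ex:rotation}
  Let $K$ be invariant under the rotation by $\beta=\pi/m$ for an
  integer $m\ge3$, and let
  \begin{displaymath}
    t=\frac{\beta-\sin\beta\cos\beta}{2\pi}.
  \end{displaymath}
  The body need not have an axis of symmetry. Both $r$ and $s$ have
  period $\beta$. If $\theta$ is an extremum of $s$, then
  $r(\theta\pm\beta)=r(\theta)=1$, so the chord at level $\cos\beta$
  ends at $e_{\theta\pm\beta}$. By \eqref{eq:Gs},
  \begin{displaymath}
    Q_\pm(\theta,\cos\beta)=g_\pm(\cos\beta,\beta)=t.
  \end{displaymath}
  Thus, the two directions from Lemma~\ref{lem:extremal} already give
  $t$-partitions, and all inequalities in that lemma are equalities
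  for $h=\cos\beta$.
\end{example}

\begin{example}[Spherical and hyperbolic bodies]
  Let $\mu$ have a density on $K$ which is proportional to $w(\|x\|)$
  for a positive continuous function $w$. Replace the unit disk by the
  centred disk of the same weighted area. In
  \eqref{eq:s}--\eqref{eq:G}, replace each squared radius $\rho^2$ by
  \begin{displaymath}
    \Omega(\rho)=\int_0^\rho w(u)u\dd u,
  \end{displaymath}
  and adjust the normalising factor. Since $\Omega$ strictly
  increases, the proof of Lemma~\ref{lem:sup} is unchanged, and at an
  extremum of $s$ the radial function of $K$ equals the radius of the
  disk. Hence, Theorem~\ref{th:main} and Corollary~\ref{cor:symmetric}
  hold for $\mu$.

  The weights $(1+u^2)^{-3/2}$ and $(1-u^2)^{-3/2}$ correspond to the
  spherical area under the gnomonic projection and to the hyperbolic
  area in the Klein model. In the latter case, $w$ may be modified
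  outside a disk which contains $K$. Both models map geodesics to
  lines and preserve orthogonality to lines through the origin.
  Therefore, $t$-partitions by orthogonal geodesics exist for every
  centrally symmetric convex body in the hyperbolic plane or in an
  open hemisphere about its centre of symmetry.
\end{example}

\section{Appendix: Oblique partitions of non-symmetric bodies}
\label{sec:appendix}

One may hope to remove the symmetry assumption from both parts of
Corollary~\ref{cor:symmetric}. For part (i) this is impossible, even
if the disk is divided by two diameters. Thus, a proof of
Gr\"unbaum's conjecture for all convex bodies cannot treat all angles
alike, as the proof of Theorem~\ref{th:main} does.

\begin{theorem}
  \label{th:oblique}
  Let $\phi\in(0,\pi)$ be different from $\pi/3$, $\pi/2$ and
  $2\pi/3$. For each sufficiently small $\eps>0$, there is a smooth
  convex body of area $\pi$ such that any two halving lines which meet
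  at the angle $\phi$ enclose sectors of area
  \begin{displaymath}
    \frac\phi2+\eps^2\sin2\phi\ne\frac\phi2.
  \end{displaymath}
\end{theorem}
\begin{proof}
  Put
  \begin{displaymath}
    b(\theta)=\eps\cos3\theta,\qquad
    W(\theta)=1+c\eps^2\cos6\theta,\qquad
    c=\frac{3(1-\cos\phi\cos3\phi)}{\sin\phi\sin3\phi},
  \end{displaymath}
  and let $R=(W-b^2+b'^2)^{1/2}$, $u=R-b'$. For small $\eps$, the
  curve
  \begin{displaymath}
    P(\theta)=u(\theta)e_\theta+b(\theta)e_{\theta+\pi/2}
  \end{displaymath}
  is $C^2$-close to the unit circle, and so it bounds a smooth convex
  body $K$. Since $b(\theta+\pi)=-b(\theta)$ and $R$ has period $\pi$,
  the points $P(\theta)$ and $P(\theta+\pi)$ are the ends of a chord
  of length $2R(\theta)$ on the line
  \begin{displaymath}
    L_\theta=\{x\colon\langle x,e_{\theta+\pi/2}\rangle=b(\theta)\}.
  \end{displaymath}

  We calculate areas by integrating $\frac12\det(x,\mathrm dx)$. Along
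  $L_\theta$, this form is $-b(\theta)/2$ times the differential of
  $\langle x,e_\theta\rangle$. Along the curve,
  \begin{equation}
    \label{eq:det}
    \det(P,P')=uR-b(u'-b)=W-(bu)'.
  \end{equation}
  Hence, twice the area of the part of $K$ on one side of $L_\theta$
  is
  \begin{displaymath}
    \int_\theta^{\theta+\pi}W(\sigma)\dd\sigma
    +b(\theta)\bigl(u(\theta)+u(\theta+\pi)\bigr)-2b(\theta)R(\theta)=\pi.
  \end{displaymath}
  Thus, $K$ has area $\pi$, and the lines $L_\theta$ are all its
  halving lines.

  Write $b_0=b(\theta)$ and $b_1=b(\theta+\phi)$. The lines $L_\theta$
  and $L_{\theta+\phi}$ meet at a point $Y$, which lies inside $K$ for
  small $\eps$, and
  \begin{displaymath}
    \langle Y,e_\theta\rangle=\frac{b_0\cos\phi-b_1}{\sin\phi},\qquad
    \langle Y,e_{\theta+\phi}\rangle=\frac{b_0-b_1\cos\phi}{\sin\phi}.
  \end{displaymath}
  Let $A$ be the area of the sector with vertex $Y$ and the arc from
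  $P(\theta)$ to $P(\theta+\phi)$. The boundary terms from
  \eqref{eq:det} cancel with the contributions of the ends of the two
  segments, leaving
  \begin{displaymath}
    2A=\int_\theta^{\theta+\phi}W(\sigma)\dd\sigma
    +\frac{(b_0^2+b_1^2)\cos\phi-2b_0b_1}{\sin\phi}.
  \end{displaymath}
  With $\omega=6\theta+3\phi$, we have
  $b_0^2+b_1^2=\eps^2(1+\cos3\phi\cos\omega)$ and
  $2b_0b_1=\eps^2(\cos3\phi+\cos\omega)$. Therefore,
  \begin{displaymath}
    2A=\phi+\eps^2\,\frac{\cos\phi-\cos3\phi}{\sin\phi}
    +\eps^2\Bigl(\frac{c\sin3\phi}3
    -\frac{1-\cos\phi\cos3\phi}{\sin\phi}\Bigr)\cos\omega.
  \end{displaymath}
  The last term vanishes by the choice of $c$, and
  $\cos\phi-\cos3\phi=2\sin\phi\sin2\phi$. This gives the stated value
  of $A$ for all $\theta$.
\end{proof}

\end{document}
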